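\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\adj}{\mathrm{adj}}
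\newcommand{\orb}{\mathrm{orb}}
\newcommand{\herm}{\mathrm{herm}}
\newcommand{\ori}{\mathrm{ori}}
\newcommand{\tc}{\mathsf c}
\newcommand{\tH}{\mathsf h}
\newcommand{\ts}{\mathsf s}
\newcommand{\ta}{\mathsf a}

\title[Planar equivalence at every coupling]{Planar equivalence for lattice gauge theories with scalar matter:\\ orbifolds and orientifolds at every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Planar equivalence predicts that a large $N$ gauge theory with adjoint matter has the same free energy and Wilson loops as its orbifold and orientifold daughters. On the lattice, it has been established at strong coupling and large mass. Elsewhere it depends on an undecided question, namely whether a discrete symmetry of the daughter breaks spontaneously. In this work, we settle the problem for scalar matter whose potential is either single-trace and strongly convex, or an arbitrary confining polynomial in $\tr\Phi^*\Phi$. The orbifold has the free energy of its parent at every gauge coupling, uniformly in the volume, and each of its gauge factors has exactly the master fields of the parent. The orientifold has the free energy of its parent as soon as the parent has a master field invariant under charge conjugation. In particular, when the master field of the parent is unique, the daughter shares it and does not break its symmetry.
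\end{abstract}

\maketitle

\section{Introduction}

Lattice gauge theories with group $U(N)$ are models of many interacting random unitary matrices. In the limit $N\to\infty$ introduced by 't~Hooft \cite{tH74}, their Wilson loops are expected to become deterministic, and the limiting values form the \emph{master field}. This picture has been made rigorous at strong coupling \cite{Cha19,SZZ23}. At a general coupling the action is far from convex, and the loop equations may have several solutions.

One can still try to compare two theories without solving either. Adjoint matter lives in $\C^N\otimes\C^N$ and is transported along a link by $U\otimes\bar U$. In an \emph{orbifold} daughter the two tensor legs see different gauge fields, and the transport is $U\otimes\bar V$. In an \emph{orientifold} daughter it is $U\otimes U$, acting on symmetric or antisymmetric tensors. These theories have the same planar diagrams \cite{KS98,BJ98,ASV03}. Strassler \cite{Str01}, for orbifolds, and Armoni, Shifman and Veneziano \cite{ASV03}, for orientifolds, proposed that the agreement holds beyond perturbation theory. This statement is known as \emph{planar equivalence}.

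Kovtun, \"Unsal and Yaffe \cite{KUY03} established the orbifold equivalence for lattice theories with scalars or fermions, in the phase connected to strong coupling and large mass. Patella \cite{Pat05} did the same for the fermionic orientifold. For the other phases, physical arguments based on coherent states \cite{KUY05,UY06} give a criterion: certain discrete symmetries must be unbroken in both theories. For the daughter, these are the permutations of the gauge factors and charge conjugation. The criterion does not say when this happens. With fermions the daughter can break its symmetry, as it does on a small circle \cite{Ton03,UY06}. The absence of any theorem excluding such breaking is stressed in \cite{UY06,Uns07}.

We decide this question for scalar matter, at all gauge couplings. The proof has two parts.
\begin{itemize}
\item At \emph{finite} $N$, integrating out a bifundamental scalar gives a positive definite kernel in the two gauge fields (Proposition~\ref{prop:pos}). Hence the daughter gains nothing by breaking its symmetry.
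\item At \emph{large} $N$, the scalar integral sees each tensor leg only through its own Wilson loops, once a correction of bounded rank is made (Theorem~\ref{thm:local}). Hence the daughter loses nothing by imitating the parent.
\end{itemize}

We allow two classes of potentials $P$ for a scalar $\Phi\in M_N(\C)$, where $\tr=\frac1N\Tr$ and $|\Phi|=(\Phi^*\Phi)^{1/2}$:
\begin{itemize}
\item \emph{convex potentials} $P(\Phi)=\tr q(|\Phi|)$, where $q$ is an even real polynomial with $\inf q''>0$;
\item \emph{radial potentials} $P(\Phi)=v(\tr|\Phi|^2)$, where $v$ is any real polynomial of degree at least two with positive leading coefficient.
\end{itemize}
The first class contains the \emph{free} potential $m^2\tr|\Phi|^2$, $m>0$, and its sum with any positive multiple of $\tr|\Phi|^4$. The second is the kind of potential used in \cite{KUY03}. It allows negative squared masses and several wells.

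The theories are defined in Section~\ref{sec:background}, on a finite graph $\Lambda$. We write $Z_\adj$ for the partition function with complex adjoint scalars, and $Z_\orb$ for that of an orbifold with gauge group $U(N)^k$. Similarly, $Z_\herm$ refers to Hermitian adjoint scalars and $Z_\ori$ to their orientifold.

\begin{theorem}[Equivalence of free energies]\label{thm:free}
Let each flavor have a convex or a radial potential, and let the gauge couplings be arbitrary. There is a sequence $\eps_N\to0$ such that
\[
e^{-k\eps_NN^2|\Lambda|}\,Z_\adj^k\le Z_\orb\le Z_\adj^k,
\qquad
Z_\ori\le e^{\eps_NN^2|\Lambda|}\,Z_\herm .
\]
The sequence depends only on the potentials, on a bound for the degrees of $\Lambda$, and on bounds for the range and size of the gauge couplings.
\end{theorem}

Thus the orbifold equivalence holds whatever the order of the large $N$ and infinite volume limits. Our second result concerns the sets $\M_\adj,\M_\orb,\M_\herm,\M_\ori$ of master fields on a fixed graph (Definition~\ref{def:master}). These sets are never empty. A master field is invariant under charge conjugation when all its Wilson loops are real, and we then call it \emph{real}.

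\begin{theorem}[Equivalence of master fields]\label{thm:master}
Under the same assumptions, the following hold on every finite graph.
\begin{enumerate}
\item $\{(\tau,\dots,\tau):\tau\in\M_\adj\}\subseteq\M_\orb\subseteq(\M_\adj)^k$.
\item If $\M_\herm$ has a real element, then $N^{-2}\log(Z_\ori/Z_\herm)\to0$ and
\[
\{\tau\in\M_\herm:\tau\text{ real}\}\subseteq\M_\ori\subseteq\M_\herm .
\]
\item Suppose that one flavor is free. Then, in every element of $\M_\orb$, gauge factors joined by this flavor have equal master fields. Moreover, $N^{-2}\log(Z_\ori/Z_\herm)\to0$ if and only if $\M_\herm$ has a real element, and in that case $\M_\ori$ is the set of these real elements.
\end{enumerate}
In particular, if the parent has a unique master field $\tau$, then the only master field of its orbifold is $(\tau,\dots,\tau)$, and the only master field of its orientifold is $\tau$.
\end{theorem}

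No assumption is made on the symmetry of the daughter. Our results concern free energies and Wilson loops at leading order in $N$, at a fixed lattice spacing. They do not treat connected correlators. They also leave open the case of purely fermionic matter in large volume, which is the original setting of \cite{Str01,ASV03}.

In Section~\ref{sec:background} we define the models and record two Gaussian computations. Section~\ref{sec:pos} proves positivity of the kernel. Section~\ref{sec:local} expresses the scalar free energy through Wilson loops. Section~\ref{sec:proof} derives the two theorems, and Section~\ref{sec:limits} discusses other matter fields.

\section{Background on lattice gauge theories and Gaussian fields}\label{sec:background}

\subsection{Gauge fields and master fields}

Let $\Lambda$ be a finite simple graph with $|\Lambda|$ vertices and degrees at most $\Delta$. A \emph{gauge field} assigns to each oriented edge a matrix $U_{xy}\in U(N)$, with $U_{yx}=U_{xy}^*$. For a path $\gamma=(x_0,\dots,x_j)$ of length $|\gamma|=j$, put $U_\gamma=U_{x_0x_1}\cdots U_{x_{j-1}x_j}$. A \emph{loop} is a path with $j\ge1$ and $x_j=x_0$. The Wilson loops $\tau_U(\gamma):=\tr U_\gamma$ define a point of the compact space $\T$ of all functions from loops to the closed unit disc. Note that $\tau_{\bar U}=\overline{\tau_U}$. We write
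\[
\dist_\ell(\tau,\sigma):=\max_{|\gamma|\le\ell}|\tau(\gamma)-\sigma(\gamma)| .
\]
The pure gauge theory is the probability measure
\[
\mu(\mathrm dU)\propto\exp\Big(N^2\sum_{|\gamma|\le\ell_0}\beta_\gamma\re\tau_U(\gamma)\Big)\mathrm dU ,
\]
where $\mathrm dU$ is the product Haar measure and $\beta_\gamma\in[-\beta_*,\beta_*]$. The numbers $\ell_0$ and $\beta_*$ are arbitrary, so this includes the Wilson action at every 't~Hooft coupling. Constants denoted by $C$ may change from line to line. They never depend on $N$ or on the gauge fields, and they depend on $\Lambda$ only through $\Delta$.

Since we do not assume that large $N$ limits exist, we fix a free ultrafilter $\omega$ on $\mathbb N$. The limits in Theorem~\ref{thm:master} are taken along $\omega$, and the theorem holds for every $\omega$.

\begin{definition}\label{def:master}
Let $\PP_N$ be probability measures on $\T$ or on $\T^k$. A point $\tau$ is a \emph{master field} if $\lim_\omega N^{-2}\log\PP_N(O)=0$ for every neighborhood $O$ of $\tau$.
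\end{definition}

By compactness, a closed set containing no master field has probability at most $e^{-cN^2}$ along $\omega$, for some $c>0$. So master fields exist, and the Wilson loops concentrate on them.

\subsection{Scalar fields and the four theories}

There are four \emph{types} $t$ of scalar fields. Each has a real vector space $H_t\subseteq M_N(\C)$ and a class of allowed pairs $(U,V)$ of gauge fields, as in Table~\ref{tab:types}. For an allowed pair, the map $A\mapsto U_{xy}AV_{xy}^*$ is an isometry of $H_t$ for the inner product $\la A,B\ra=\re\tr A^*B$.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|}
\hline
$t$&Representation&$H_t$&Pairs $(U,V)$&$\nu_t:=\frac12\dim_\R H_t$\\ \hline
$\tc$&bifundamental&$M_N(\C)$&all&$N^2$\\
$\tH$&real adjoint&$A^*=A$&$V=U$&$N^2/2$\\
$\ts$&symmetric&$A^\top=A$&$V=\bar U$&$N(N+1)/2$\\
$\ta$&antisymmetric&$A^\top=-A$&$V=\bar U$&$N(N-1)/2$\\ \hline
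\end{tabular}
\medskip
\caption{The types of scalar fields.}\label{tab:types}
\end{table}

We normalize Lebesgue measure on $H_t$ so that $e^{-\nu_t\tr|A|^2}\mathrm dA$ is a probability measure. A matrix $G$ with this law is a \emph{standard Gaussian of type $t$}, and it satisfies $\E\tr|G|^2=1$. For $\Phi\in H_t^\Lambda$, define the covariant Laplacian and the action by
\[
\la\Phi,L_{U,V}\Phi\ra:=\sum_{\text{edges }\{x,y\}}\tr|\Phi_x-U_{xy}\Phi_yV_{xy}^*|^2,
\qquad
S(\Phi):=\la\Phi,L_{U,V}\Phi\ra+\sum_xP(\Phi_x).
\]
The scalar integral and its free energy are
\[
K^t(U,V):=\int_{H_t^\Lambda}e^{-\nu_tS(\Phi)}\,\mathrm d\Phi,\qquad f^t(U,V):=\nu_t^{-1}\log K^t(U,V).
\]
For both classes of potentials,
\begin{equation}\label{eq:apriori}
|f^t(U,V)|\le C|\Lambda| .
\end{equation}
The upper bound follows from $P(A)\ge C^{-1}\tr|A|^2-C$. The lower bound is Jensen's inequality for the standard Gaussian measure.

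Now take flavors $a=1,\dots,n$, with potentials $P_a$ and integrals $K_a^t$. Give each flavor a permutation $\pi_a$ of $\{1,\dots,k\}$ and a type $t_a\in\{\ts,\ta\}$. We set
\begin{align*}
Z_\adj&:=\int\prod_aK_a^\tc(U,U)\,\mathrm d\mu, &
Z_\orb&:=\int\prod_a\prod_{j=1}^kK_a^\tc(U^j,U^{\pi_a(j)})\,\mathrm d\mu^{\otimes k},\\
Z_\herm&:=\int\prod_aK_a^\tH(U,U)\,\mathrm d\mu, &
Z_\ori&:=\int\prod_aK_a^{t_a}(U,\bar U)\,\mathrm d\mu .
\end{align*}
The laws of the Wilson loops under the four normalized measures are denoted by $\PP_\adj,\PP_\orb,\PP_\herm,\PP_\ori$. Their master fields form the sets in Theorem~\ref{thm:master}.

\begin{remark}
The quivers of \cite{KUY03,KUY05} arise when the $\pi_a$ are translations of an abelian group of order $k$. We compare the orbifold with a parent of rank $N$ rather than $kN$, which makes no difference whenever the parent has a large $N$ limit. We also give each bifundamental field its own potential. For a radial potential, a literal projection would instead evaluate $v$ on the average of $\tr|\Phi|^2$ over the quiver. The two conventions agree when these $k$ traces are equal, and we treat only the first.
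\end{remark}

\subsection{Two Gaussian computations}

The first is the usual hopping expansion. Let $L$ be the ordinary graph Laplacian of $\Lambda$. For $0<\rho\le1$, let $\mathcal D_\rho$ be the set of $\lambda\in\R^\Lambda$, viewed as diagonal matrices, such that $L+\lambda\ge\rho$. For $\lambda\in\mathcal D_\rho$ and a loop $\gamma=(x_0,\dots,x_j)$, put
\[
d_x:=\deg x+\lambda_x\ge\rho,\qquad w_\lambda(\gamma):=\frac1{j\,d_{x_1}\cdots d_{x_j}},\qquad r:=\frac{\Delta}{\Delta+\rho}.
\]

\begin{lemma}\label{lem:hopping}
For $\lambda\in\mathcal D_\rho$, we have $L_{U,V}+\lambda\ge\rho$ and $\sum_{|\gamma|=j}w_\lambda(\gamma)\le|\Lambda|r^j/j$. Moreover,
\[
\mathcal G^t_\lambda(U,V):=\nu_t^{-1}\log\int e^{-\nu_t\la\Phi,(L_{U,V}+\lambda)\Phi\ra}\mathrm d\Phi
=-\sum_x\log d_x+\sum_\gamma w_\lambda(\gamma)z^t(\gamma),
\]
where $|z^t(\gamma)|\le1$ and $|z^t(\gamma)-\re\tau_U(\gamma)\overline{\tau_V(\gamma)}|\le4/N$. For $t=\tc$ and $t=\tH$, this last difference is zero.
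\end{lemma}

\begin{proof}
The first claim follows from $\|\Phi_x-U_{xy}\Phi_yV_{xy}^*\|\ge\big|\|\Phi_x\|-\|\Phi_y\|\big|$. Let $\mathsf A$ be the adjacency matrix. A convex combination of $\mathsf A\le d-\rho$ and $\mathsf A\le\Delta$ gives $\mathsf A\le rd$. By the Perron--Frobenius theorem, $d^{-1/2}\mathsf Ad^{-1/2}$ has norm at most $r$, which gives the second claim.

Next, $\mathcal G_\lambda^t=-(2\nu_t)^{-1}\Tr_\R\log(L_{U,V}+\lambda)$. Expanding the logarithm in the hopping term gives the stated formula, where $z^t(\gamma)$ is the normalized real trace of $A\mapsto U_\gamma AV_\gamma^*$ on $H_t$. It equals $\re\tau_U(\gamma)\overline{\tau_V(\gamma)}$ for $t=\tc,\tH$. It equals $\re(N\tau_U(\gamma)^2\pm\tr U_\gamma^2)/(N\pm1)$ for $t=\ts,\ta$.
\end{proof}

For the second computation, attach to each vertex a sequence of standard Gaussians of type $t$, all independent. A \emph{monomial at $x$} is a product
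\[
U_{\alpha_1}G_1V_{\alpha_2}G_2^*\,U_{\alpha_3}G_3V_{\alpha_4}G_4^*\cdots U_{\alpha_{2j-1}}G_{2j-1}V_{\alpha_{2j}} .
\]
Here the paths $\alpha_i$, possibly of length zero, concatenate to a closed path at $x$, and $G_i$ is one of the Gaussians attached to the endpoint of $\alpha_i$. If $W$ is a monomial at a neighbor $y$ of $x$, then $U_{xy}WV_{xy}^*$ is a monomial at $x$. If $W_1,W_2,W_3$ are monomials at $x$, so is $W_1W_2^*W_3$.

\begin{lemma}\label{lem:wick}
For monomials $W_1,W_2$ at $x$,
\[
\E\tr W_1^*W_2=Q(\tau_U,\tau_V)+O(1/N),
\]
where $Q$ is a polynomial in Wilson loops that does not depend on $t$ or $N$. Its degree, its coefficients, the lengths of its loops and the constant in the error are bounded in terms of the lengths of $W_1,W_2$.
\end{lemma}

\begin{proof}
For $X,Y\in\{G,G^*\}$, we have $\E X_{ij}Y_{kl}=N^{-1}(b\,\delta_{il}\delta_{jk}+b'\delta_{ik}\delta_{jl})$ with $|b|,|b'|\le2$. If $Y=X^*$, then $b=1+O(1/N)$ for all four types. Each term of Wick's formula glues the sides of a polygon into a closed surface, possibly non-orientable. It contributes $N^{\mathrm e-2}$, where $\mathrm e$ is the Euler characteristic, times bounded coefficients and normalized traces of unitaries. Only spheres survive. These are the non-crossing pairings in which every pair uses the term $\delta_{il}\delta_{jk}$.

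A non-crossing pair joins positions of opposite parity. So it joins some $G$ to $G^*$, and each index loop collects only factors $U_\alpha$ or only factors $V_\alpha$. Paired matrices are attached to the same vertex, so the collected paths concatenate to a closed path. Each surviving term is therefore a product of values of $\tau_U$ and $\tau_V$, up to a factor $1+O(1/N)$.
\end{proof}

Thus the two legs separate even when $V=U$ or $V=\bar U$. Related leg-by-leg expansions, including the effect of transposition, appear for invariant random matrices in \cite{MP16,NP25}.

\section{Positivity of the bifundamental kernel}\label{sec:pos}

The next inequality is exact. Its proof resembles that of reflection positivity \cite{OS78}, with the reflection exchanging two gauge factors rather than two halves of space.

\begin{proposition}\label{prop:pos}
For all gauge fields $U$ and $V$,
\[
K^\tc(U,V)^2\le K^\tc(U,U)\,K^\tc(V,V).
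\]
In particular, $K^\tc(U,\bar U)\le K^\tc(U,U)$.
\end{proposition}

\begin{proof}
Both $P$ and Lebesgue measure are invariant under left and right multiplication by unitaries. We may therefore write $\Phi_x=a_x\Sigma_xb_x^*$, where the $a_x,b_x$ are independent Haar unitaries and the $\Sigma_x\ge0$ are diagonal. Put
\[
U^{a,\Sigma}_{xy}:=\Sigma_x^{1/2}a_x^*U_{xy}a_y\Sigma_y^{1/2},
\]
and define $V^{b,\Sigma}$ in the same way. Then
\[
\sum_{\{x,y\}}\re\tr\big(\Phi_x^*U_{xy}\Phi_yV_{xy}^*\big)=\sum_{\{x,y\}}\la U^{a,\Sigma}_{xy},V^{b,\Sigma}_{xy}\ra=:\la U^{a,\Sigma},V^{b,\Sigma}\ra .
\]
All other terms of $S$ depend only on $\Sigma$, and we absorb them into a positive measure $\vartheta(\mathrm d\Sigma)$. We have $e^{2N^2\la X,Y\ra}=\la\mathcal E(X),\mathcal E(Y)\ra$, where $\mathcal E(X)=\bigoplus_{j\ge0}(2N^2)^{j/2}X^{\otimes j}/\sqrt{j!}$. Since $a$ and $b$ are independent and have the same law,
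\[
K^\tc(U,V)=\int\big\la\E_a\mathcal E(U^{a,\Sigma}),\,\E_a\mathcal E(V^{a,\Sigma})\big\ra\,\vartheta(\mathrm d\Sigma).
\]
The first claim is now the Cauchy--Schwarz inequality. The substitution $\Phi\mapsto\bar\Phi$ shows that $K^\tc(\bar U,\bar U)=K^\tc(U,U)$, which gives the second.
\end{proof}

\begin{example}\label{ex:free}
For the free potential, Lemma~\ref{lem:hopping} applies with $\lambda\equiv m^2$ and gives weights $w(\gamma)>0$. On a fixed graph we obtain, for $t\in\{\ts,\ta\}$,
\begin{align*}
\tfrac12f^\tc(U,U)+\tfrac12f^\tc(V,V)-f^\tc(U,V)&=\tfrac12\sum_\gamma w(\gamma)|\tau_U(\gamma)-\tau_V(\gamma)|^2,\\
f^\tH(U,U)-f^t(U,\bar U)&=2\sum_\gamma w(\gamma)(\im\tau_U(\gamma))^2+O(1/N).
\end{align*}
\end{example}

\section{The scalar free energy as a function of Wilson loops}\label{sec:local}

A radial potential can make the scalar condense on a single mode of $L_{U,V}$, and Wilson loops do not detect a single mode. We keep track of such a mode as follows.

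\begin{definition}
A pair $(U,V)$ of type $t$ has an \emph{$\eta$-invariant matrix} if there is $\Omega\in H_t$ with $\tr|\Omega|^2=1$ and $\tr|U_{xy}\Omega V_{xy}^*-\Omega|^2\le\eta^2$ for all edges.
\end{definition}

For $V=U$ and $t\in\{\tc,\tH\}$, the identity is such a matrix for every $\eta$.

\begin{theorem}\label{thm:local}
Let $P$ be convex or radial, and let $\eps>0$. There are $\ell,\delta,\eta,N_0$, depending only on $P,\Delta,\eps$, with the following property. Let $N\ge N_0$, and let $(U,V)$ and $(U',V')$ be pairs of types $t$ and $t'$ such that
\[
\dist_\ell(\tau_U,\tau_{U'})\le\delta,\qquad\dist_\ell(\tau_V,\tau_{V'})\le\delta .
\]
If $(U,V)$ has an $\eta$-invariant matrix, then
\[
f^t(U,V)\ge f^{t'}(U',V')-\eps|\Lambda| .
\]
For convex potentials, the invariant matrix is not needed.
\end{theorem}

We prove the two cases separately, writing $\nu=\nu_t$ and $f=f^t(U,V)$.

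\subsection{Convex potentials}

We approximate the scalar field by polynomials in Gaussian matrices through the Langevin dynamics. This approach to convex matrix models follows \cite{GS09,Jek20}, and the discretization estimate is the standard one \cite{DM19}. We also use Harg\'e's inequality \cite{Har04}: if a probability measure has an even log-concave density with respect to a centered Gaussian measure, then it gives every convex function at most its Gaussian expectation.

\begin{proof}[Proof of Theorem~\ref{thm:local} for convex potentials]
\emph{Step 1: truncation.} Let $q''\ge2m^2>0$ and $p=\deg q$. For $R\ge1$, let $q_R$ be the even $C^1$ function that equals $q$ on $[-R,R]$ and has second derivative $2m^2$ elsewhere. Then $2m^2\le q_R''\le2M$ for some $M=M(R)$, and
\[
0\le q(s)-q_R(s)\le CR^{-2}s^{p+2}.
\]
The function $A\mapsto\tr q_R(|A|)$ is the normalized trace of $q_R$ evaluated at $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. The trace of a convex function of a Hermitian matrix is convex. Applying this to $q_R-m^2s^2$ and to $Ms^2-q_R$, we see that $\tr q_R(|A|)$ is $2m^2$-strongly convex with $2M$-Lipschitz gradient. The gradient $q_R'(A)$ is obtained by applying the odd function $q_R'$ to the singular values of $A$. On sets of bounded operator norm it is a uniform limit of real combinations of the matrices $A(A^*A)^j$, so it preserves each $H_t$.

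Let $S_R$ and $f_R$ be the action and free energy for $q_R$. By Harg\'e's inequality, $\E\tr|\Phi_x|^{p+2}\le C$ under the law proportional to $e^{-\nu S_R}$, with $C$ independent of $R$. Jensen's inequality then gives $0\le f_R-f\le CR^{-2}|\Lambda|$. We fix $R$ large, and constants may now depend on it.

\emph{Step 2: dynamics.} For $u\in[0,1]$, put $S^u:=uS_R+(1-u)\sum_x\tr|\Phi_x|^2$. Let $\E_u$ be the expectation for the law proportional to $e^{-\nu S^u}$. By our normalization of Lebesgue measure,
\begin{equation}\label{eq:interp}
f_R=-\int_0^1\E_u\,O(\Phi)\,\mathrm du,\qquad O(\Phi):=S_R(\Phi)-\sum_x\tr|\Phi_x|^2 .
\end{equation}
The function $S^u/2$ is $c$-strongly convex with $c=\min(1,m^2)$. Its gradient $b$ vanishes at $0$ and is $M'$-Lipschitz, with $M'=2\Delta+M+1$. Let $\Phi(s)$ be the stationary solution of
\[
\mathrm d\Phi=-b(\Phi)\,\mathrm ds+\sqrt2\,\mathrm dB ,
\]
where $B$ is a Brownian motion and the $B_x(1)$ are independent standard Gaussians of type $t$. At each time, $\Phi(s)$ has the law that defines $\E_u$. For $0<h\le1/M'$, let $G^i:=h^{-1/2}(B((i+1)h)-B(ih))$, and define
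\[
\Psi^0:=0,\qquad\Psi^{i+1}:=\Psi^i-hb(\Psi^i)+\sqrt{2h}\,G^i .
\]

Write $\|\Phi\|_*^2:=|\Lambda|^{-1}\sum_x\E\tr|\Phi_x|^2$. Integration by parts gives $\E_u\la\Phi,b(\Phi)\ra=|\Lambda|$, so $\|\Phi(s)\|_*^2\le1/c$. Hence $\|\Phi(s)-\Phi(s')\|_*\le C\sqrt h$ for $|s-s'|\le h$. The map $\Phi\mapsto\Phi-hb(\Phi)$ is $(1-ch)$-Lipschitz. The error $e_i:=\|\Psi^i-\Phi(ih)\|_*$ therefore satisfies $e_{i+1}\le(1-ch)e_i+Ch^{3/2}$, and so
\[
e_i\le C\big((1-ch)^i+\sqrt h\big).
\]
The gradient of $O$ is Lipschitz and vanishes at $0$. Thus $|\E_uO(\Phi)-\E O(\Psi^i)|\le Ce_i|\Lambda|$. We fix $h$ small and then $i$ large.

\emph{Step 3: polynomials.} We claim that, for large $N$, each $\Psi_x^i$ is approximated to any prescribed accuracy, in the norm $(\E\tr|\cdot|^2)^{1/2}$, by a linear combination $W_x$ of monomials at $x$. The formal expression $W_x$ does not depend on $N,t,U,V$. Its number of terms, their lengths and their coefficients are bounded uniformly in $x$, $u$ and $\Lambda$, and the coefficients are polynomials in $u$.

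We argue by induction on $i$. The only nonlinear operation in the recursion is $q_R'$. It is Lipschitz, so it suffices to approximate $q_R'(W_x)$. The operator norm of a standard Gaussian is at most $4$ with probability tending to one, and its moments are bounded in $N$. So $W_x$ has operator norm at most some $C'$ outside an event whose contribution to any fixed moment tends to zero. It remains to approximate $q_R'$ on $[-C',C']$ by an odd polynomial. This proves the claim.

In the same way, we approximate $q_R$ in $O$ by an even polynomial. Then $\E O(\Psi^i)$ becomes, up to a small multiple of $|\Lambda|$, a sum over $x$ of bounded combinations of constants and of the expectations in Lemma~\ref{lem:wick}. By \eqref{eq:interp}, we can choose all accuracies so that, for $N\ge N_0$,
\[
\Big|f^t(U,V)-\sum_xQ_x(\tau_U,\tau_V)\Big|\le\frac\eps3|\Lambda| .
\]
The polynomials $Q_x$ are the same for all types. They have bounded degree and boundedly many terms with bounded coefficients, and they involve only loops of length at most some $\ell$. They are therefore uniformly Lipschitz for $\dist_\ell$, and the theorem follows for small $\delta$.
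\end{proof}

\subsection{Radial potentials}

Here we use Lagrange multipliers, as in the spherical model \cite{BK52}.

\begin{proof}[Proof of Theorem~\ref{thm:local} for radial potentials]
Let $p=\deg v\ge2$, and let $\rho>0$ be small. In this proof, constants $C$ do not depend on $\rho$ or $\eta$. For $\chi\in(0,\infty)^\Lambda$, define
\[
\mathcal H(\chi):=\min_{\lambda\in\mathcal D_\rho}\big(\lambda\cdot\chi+\mathcal G^t_\lambda(U,V)\big),
\qquad
\mathcal F=\mathcal F^t(U,V):=\sup_\chi\Big(\mathcal H(\chi)-\sum_xv(\chi_x)\Big).
\]
Hadamard's inequality gives $\mathcal G^t_\lambda\ge-\sum_x\log d_x$. Hence the minimum is attained, and $\mathcal H(1,\dots,1)\ge-\Delta|\Lambda|$. The choice $\lambda\equiv1$ gives $\mathcal H(\chi)\le\sum_x\chi_x$. Therefore
\begin{equation}\label{eq:coercive}
\mathcal F\ge-C|\Lambda|,\qquad\mathcal H(\chi)-\sum_xv(\chi_x)\le C|\Lambda|-C^{-1}\sum_x\chi_x^p .
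\end{equation}

\emph{Step 1: upper bound.} Let $\xi_x:=\tr|\Phi_x|^2$. Split the integral $K^t$ according to the cube $\prod_x(\chi_x-\rho,\chi_x]$ that contains $\xi$, where $\chi_x\in\{\rho,2\rho,\dots\}$. Let $\lambda$ be a minimizer for $\chi$. Since $\lambda_x\ge-\Delta$, we have $\lambda_x\xi_x\le\lambda_x\chi_x+\Delta\rho$ on the cube. Thus
\[
-S(\Phi)\le-\la\Phi,(L_{U,V}+\lambda)\Phi\ra+\lambda\cdot\chi-\sum_xv(\chi_x)+C_0\rho\sum_x(1+\chi_x^p)
\]
there, for a constant $C_0$. For small $\rho$ and all $\chi$, we have
\[
\mathcal H(\chi)-\sum_xv(\chi_x)+(C_0+1)\rho\sum_x(1+\chi_x^p)\le\mathcal F+C\rho|\Lambda| .
\]
This follows from the definition of $\mathcal F$ when $\sum_x\chi_x^p$ is at most a large fixed multiple of $|\Lambda|$, and from \eqref{eq:coercive} otherwise. So the cube contributes at most $\exp\big(\nu(\mathcal F+C\rho|\Lambda|-\rho\sum_x\chi_x^p)\big)$. For large $N$ we have $\sum_{j\ge1}e^{-\nu\rho(j\rho)^p}\le1$. Summing over the cubes, we get
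\begin{equation}\label{eq:upper}
f^t(U,V)\le\mathcal F^t(U,V)+C\rho|\Lambda|
\end{equation}
for every allowed pair.

\emph{Step 2: lower bound.} Suppose that $\Omega$ is an $\eta$-invariant matrix. Choose $\chi$ that attains $\mathcal F$ up to $\rho|\Lambda|$. By \eqref{eq:coercive}, $\sum_x\chi_x^p\le C|\Lambda|$. Let $\lambda$ be a minimizer for $\chi$. Let $\Psi$ be the Gaussian field with density proportional to $e^{-\nu\la\Psi,(L_{U,V}+\lambda)\Psi\ra}$, and put
\[
g_x:=\E\tr|\Psi_x|^2=-\partial\mathcal G_\lambda^t/\partial\lambda_x .
\]
The minimization over $\mathcal D_\rho$ is a convex problem with a strictly feasible semidefinite constraint. The Karush--Kuhn--Tucker conditions provide a real positive semidefinite matrix $Y$ with
\[
\chi_x=g_x+Y_{xx},\qquad\Tr\big(Y(L+\lambda-\rho)\big)=0 .
\]
Put $c_x:=\sqrt{Y_{xx}}$. We have $Y_{xy}\le c_xc_y$, and the off-diagonal entries of $L$ are nonpositive. Hence $\la c,(L+\lambda-\rho)c\ra\le0$. The field $c\Omega=(c_x\Omega)_x$ thus satisfies
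\[
\la c\Omega,L_{U,V}\,c\Omega\ra\le\la c,Lc\ra+\Delta\eta^2\sum_xc_x^2\le-\sum_x\lambda_xc_x^2+C(\rho+\eta^2)|\Lambda| .
\]
We substitute $\Phi=\Psi+c\Omega$ in $K^t$ and apply Jensen's inequality. With $\xi_x=\tr|\Psi_x+c_x\Omega|^2$, this gives
\begin{align*}
f&\ge\mathcal G_\lambda^t+\lambda\cdot g-\la c\Omega,L_{U,V}\,c\Omega\ra-\sum_x\E v(\xi_x)\\
&\ge\mathcal H(\chi)-\sum_x\E v(\xi_x)-C(\rho+\eta^2)|\Lambda| .
\end{align*}
Now $\E\xi_x=\chi_x$, and the covariance of $\Psi_x$ is at most $(2\nu\rho)^{-1}$. By Gaussian concentration, $\sqrt{\xi_x}-\sqrt{\chi_x}$ is $O((\nu\rho)^{-1/2})$ in every $L^j$. Hence $|\E v(\xi_x)-v(\chi_x)|\le C(\nu\rho)^{-1/2}(1+\chi_x^p)$ when $\nu\rho\ge1$. For large $N$ we conclude that
\begin{equation}\label{eq:lower}
f^t(U,V)\ge\mathcal F^t(U,V)-C(\rho+\eta^2)|\Lambda| .
\end{equation}

\emph{Step 3: comparison.} By Lemma~\ref{lem:hopping}, uniformly in $\lambda\in\mathcal D_\rho$,
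\[
|\mathcal G^t_\lambda(U,V)-\mathcal G^{t'}_\lambda(U',V')|\le|\Lambda|\Big((2\delta+8/N)\sum_{j\le\ell}\frac{r^j}j+2\sum_{j>\ell}\frac{r^j}j\Big).
\]
The same bound therefore holds for $|\mathcal F^t(U,V)-\mathcal F^{t'}(U',V')|$. Apply \eqref{eq:lower} to $(U,V)$ and \eqref{eq:upper} to $(U',V')$. The theorem follows by choosing first $\rho,\eta$, then $\ell,\delta$, and finally $N_0$.
\end{proof}

\section{Planar equivalence}\label{sec:proof}

The parent always has an invariant matrix, while a daughter in general has none. We first show that the gauge field can create one at a cost of order $N$, which is negligible at order $N^2$.

Let $e_1,e_2$ be the first two basis vectors of $\C^N$. Let $\mathcal R_\eta$ be the set of gauge fields with $\|U_{xy}e_i-e_i\|\le\eta/3$ for $i=1,2$ and all edges. If $U,V\in\mathcal R_\eta$, then $\sqrt N\,e_1e_1^\top$ is an $\eta$-invariant matrix for $(U,V)$ in types $\tc$ and $\ts$. In type $\ta$ we can take $\sqrt{N/2}\,(e_1e_2^\top-e_2e_1^\top)$. We will also use that
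\begin{equation}\label{eq:rank}
\operatorname{rank}(U_{xy}-U'_{xy})\le4\ \text{ for all edges}\quad\Longrightarrow\quad\dist_\ell(\tau_U,\tau_{U'})\le8\ell/N .
\end{equation}
Given $\ell,\delta$ and $\tau\in\T$, let $B(\tau)$ and $B^+(\tau)$ be the closed $\dist_\ell$-balls around $\tau$ of radii $\delta/4$ and $\delta/2$.

\begin{lemma}\label{lem:pin}
There is $C=C(\eta,\Delta,\ell_0,\beta_*)$ such that, for $N\ge32\ell/\delta$ and all $\tau\in\T$,
\[
\mu\big(U\in\mathcal R_\eta,\ \tau_U\in B^+(\tau)\big)\ge e^{-CN|\Lambda|}\,\mu\big(\tau_U\in B(\tau)\big).
\]
\end{lemma}

\begin{proof}
Orient each edge, and condition Haar measure on the family of orthonormal pairs $\zeta_{xy}=(U_{xy}e_1,U_{xy}e_2)$. For two such families $\zeta,\zeta'$, choose unitaries $R_{xy}$ that send $\zeta_{xy}$ to $\zeta'_{xy}$ and equal the identity outside a subspace of dimension four. The map $U_{xy}\mapsto R_{xy}U_{xy}$ sends the conditional measure given $\zeta$ to the one given $\zeta'$. By \eqref{eq:rank}, it sends the event $\{\tau_U\in B(\tau)\}$ into $\{\tau_U\in B^+(\tau)\}$, and it changes the density of $\mu$ by a factor of at most $e^{CN|\Lambda|}$.

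We average the resulting inequality over all $\zeta$, and over the $\zeta'$ allowed in $\mathcal R_\eta$. The space of orthonormal pairs is a bounded subset of $\C^{2N}$, so it is covered by $e^{CN}$ unitary translates of the allowed neighborhood of $(e_1,e_2)$. The allowed $\zeta'$ thus have probability at least $e^{-CN|\Lambda|}$.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\eps>0$. For all sufficiently large $\ell$ and sufficiently small $\delta$, there is $N_0$ such that the following hold for $N\ge N_0$. The thresholds depend on $\Lambda$ only through $\Delta$, and they do not depend on $k$.
\begin{enumerate}
\item For every $\tau\in\T$,
\[
Z_\orb\,\PP_\orb\big(B^+(\tau)^k\big)\ge\Big(e^{-\eps N^2|\Lambda|}Z_\adj\,\PP_\adj(B(\tau))\Big)^k .
\]
\item For every real $\tau\in\T$,
\[
Z_\ori\,\PP_\ori(B^+(\tau))\ge e^{-\eps N^2|\Lambda|}Z_\herm\,\PP_\herm(B(\tau)).
\]
\item For every gauge field $U$ and flavor $a$, we have $K_a^{t_a}(U,\bar U)\le e^{\eps N^2|\Lambda|}K_a^\tH(U,U)$.
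\end{enumerate}
\end{proposition}

\begin{proof}
Take $\ell,\delta,\eta$ for which Theorem~\ref{thm:local} holds for all flavors, with $\eps/(2n)$ in place of $\eps$.

(1) Let $U^1,\dots,U^k\in\mathcal R_\eta$ have their Wilson loops in $B^+(\tau)$, and let $\tau_U\in B(\tau)$. Each pair $(U^i,U^j)$ has an $\eta$-invariant matrix, so we can compare it with $(U,U)$. This gives
\[
\prod_{a,j}K_a^\tc(U^j,U^{\pi_a(j)})\ge\Big(e^{-\eps N^2|\Lambda|/2}\sup_{\tau_U\in B(\tau)}\prod_aK_a^\tc(U,U)\Big)^k .
\]
Integrate over these $U^1,\dots,U^k$ and apply Lemma~\ref{lem:pin}. The supremum multiplied by $\mu(\tau_U\in B(\tau))$ is at least $Z_\adj\PP_\adj(B(\tau))$, which proves the claim.

(2) Since $\tau$ is real, $B^+(\tau)$ is stable under conjugation. Let $U'\in\mathcal R_\eta$ with $\tau_{U'}\in B^+(\tau)$, and let $\tau_U\in B(\tau)$. Then $f_a^{t_a}(U',\bar U')\ge f_a^\tH(U,U)-\eps|\Lambda|/(2n)$. By \eqref{eq:apriori}, replacing $\nu_{t_a}$ by $N^2/2$ changes $\log K_a^{t_a}$ by at most $CN|\Lambda|$. We conclude as in (1).

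(3) Modify each $U_{xy}$ by rank at most four to obtain a gauge field $U'$ that fixes $e_1$ and $e_2$. Use \eqref{eq:rank} and Theorem~\ref{thm:local}, then Proposition~\ref{prop:pos}, and then Theorem~\ref{thm:local} with the identity as invariant matrix. This gives
\[
f_a^{t_a}(U,\bar U)-\tfrac\eps2|\Lambda|\le f_a^\tc(U',\bar U')\le f_a^\tc(U',U')\le f_a^\tH(U,U)+\tfrac\eps2|\Lambda| .
\]
The claim follows by using \eqref{eq:apriori} once more.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:free}}]
Since $\pi_a$ is a permutation, Proposition~\ref{prop:pos} gives
\begin{equation}\label{eq:pointwise}
\prod_jK_a^\tc(U^j,U^{\pi_a(j)})\le\prod_jK_a^\tc(U^j,U^j).
\end{equation}
Hence $Z_\orb\le Z_\adj^k$. For the lower bound, fix $\eps$ and take $\ell,\delta$ as in Proposition~\ref{prop:compare}. There are at most $C|\Lambda|$ loops of length at most $\ell$, so $\T$ is covered by $e^{C|\Lambda|}$ balls $B(\tau)$. One of them has $\PP_\adj$-probability at least $e^{-C|\Lambda|}$. Proposition~\ref{prop:compare}(1) then gives $Z_\orb\ge e^{-2k\eps N^2|\Lambda|}Z_\adj^k$ for large $N$. The orientifold bound follows by integrating Proposition~\ref{prop:compare}(3).
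\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:master}}]
(1) By \eqref{eq:pointwise} and Theorem~\ref{thm:free},
\begin{equation}\label{eq:dom1}
\PP_\orb\le e^{o(N^2)}\,\PP_\adj^{\otimes k}.
\end{equation}
So every coordinate of an element of $\M_\orb$ lies in $\M_\adj$. Conversely, let $\tau\in\M_\adj$, let $O$ be a neighborhood of $(\tau,\dots,\tau)$, and let $\eps>0$. We can choose $\ell,\delta$ in Proposition~\ref{prop:compare} so that $B^+(\tau)^k\subseteq O$. Since $Z_\orb\le Z_\adj^k$, we get $\lim_\omega N^{-2}\log\PP_\orb(O)\ge-k\eps|\Lambda|$. As $\eps$ is arbitrary, $(\tau,\dots,\tau)\in\M_\orb$.

(2) Proposition~\ref{prop:compare}(3) gives
\begin{equation}\label{eq:dom2}
Z_\ori\,\PP_\ori\le e^{o(N^2)}\,Z_\herm\,\PP_\herm .
\end{equation}
If $\tau\in\M_\herm$ is real, Proposition~\ref{prop:compare}(2) gives $Z_\ori\PP_\ori(O)\ge e^{-o(N^2)}Z_\herm$ along $\omega$, for every neighborhood $O$ of $\tau$. Together, these bounds show that the free energies agree and that $\tau\in\M_\ori$. Then \eqref{eq:dom2} gives $\M_\ori\subseteq\M_\herm$.

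(3) Let flavor $1$ be free. By Example~\ref{ex:free}, the right-hand sides of \eqref{eq:dom1} and \eqref{eq:dom2} can be multiplied respectively by the densities
\[
\exp\Big(-\frac{N^2}2\sum_{j,\gamma}w(\gamma)|\tau_j(\gamma)-\tau_{\pi_1(j)}(\gamma)|^2\Big),
\qquad
\exp\Big(-N^2\sum_\gamma w(\gamma)(\im\tau(\gamma))^2\Big).
\]
All the $w(\gamma)$ are positive. So every element of $\M_\orb$ satisfies $\tau_j=\tau_{\pi_1(j)}$. If the orientifold has the free energy of its parent, then every element of $\M_\ori$ is real and lies in $\M_\herm$. Since $\M_\ori$ is nonempty, this and (2) prove the claim.

Finally, $\PP_\herm$ is invariant under $\tau\mapsto\bar\tau$, so a unique master field of this theory is real. The last assertion thus follows from (1) and (2).
\end{proof}

\begin{remark}
Consider the Wilson action with coupling $\beta$. The $\omega$-limit of the free energy of the adjoint theory, with $\mu$ left unnormalized, is convex in $\beta$. The plaquette action of any master field is a subgradient of this function, as one sees by restricting the integral to a small neighborhood of that master field. So, outside a countable set of $\beta$, all master fields have the same mean plaquette. By Theorem~\ref{thm:master}(1), the mean plaquette of every gauge factor of the orbifold then converges to this value, in probability along $\omega$.
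\end{remark}

\section{Other matter fields}\label{sec:limits}

Proposition~\ref{prop:pos} uses only the invariance of the single-site law under left and right unitaries. The matching lower bound does need a hypothesis on this law.

\begin{example}[Scalars of fixed length]
Let $\Phi_x=\sqrt\kappa\,W_x$, with $W_x$ Haar unitary. Take $\mu$ to be Haar measure, and take one flavor with $k=2$ and $\pi_1=(1\,2)$. Suppose that $\Lambda$ has $E>2|\Lambda|$ edges, as a periodic cubic lattice of dimension at least three does. Since $K^\tc\le1$,
\[
Z_\orb\le\iint K^\tc(U,V)\,\mathrm dU\mathrm dV=\Big(\int e^{-\kappa N^2\tr|1-W|^2}\mathrm dW\Big)^E\le(C/\kappa)^{EN^2/2}.
\]
The last bound follows by comparing Weyl's integration formula with its Gaussian counterpart. In the parent, restrict all $W_x$ to lie within $\kappa^{-1/2}$ of the identity in operator norm. This gives $Z_\adj\ge e^{-CEN^2}\kappa^{-|\Lambda|N^2/2}$. Hence $Z_\orb\le e^{-N^2}Z_\adj^2$ for large $\kappa$, and the equivalence fails.
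\end{example}

\begin{remark}[Fermions]
On a periodic four-dimensional lattice, consider a bifundamental Wilson--Dirac operator with hopping matrices $\kappa(1\mp\gamma_\mu)/2$, where $0<\kappa<1/8$. The logarithm of the modulus of its determinant has an expansion like that in Lemma~\ref{lem:hopping}. The loop weights are $-\kappa^{|\gamma|}s(\gamma)/|\gamma|$, where $s(\gamma)\in[-2,2]$ is the trace of a product of spin projections of rank two. These weights have both signs, so our upper bound does not apply. Suppose, however, that the fermion is accompanied by two free complex scalars in the same representation, with $\kappa\le(8+m^2)^{-1}$. Then the total weights are nonnegative and decay geometrically. The combined factor satisfies Proposition~\ref{prop:pos} and Theorem~\ref{thm:local} in type $\tc$. The orbifold statements of Theorem~\ref{thm:free} and Theorem~\ref{thm:master}(1) therefore hold for this matter content too, at every gauge coupling.
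\end{remark}

\begin{question}
Does the orbifold equivalence of free energies hold at every gauge coupling, in infinite volume, for massive Wilson fermions with no accompanying scalars?
\end{question}

\begin{thebibliography}{KUY05}

\bibitem[ASV03]{ASV03} A.~Armoni, M.~Shifman, and G.~Veneziano. Exact results in non-supersymmetric large $N$ orientifold field theories. \emph{Nucl. Phys. B} 667, 2003. arXiv:hep-th/0302163.

\bibitem[BJ98]{BJ98} M.~Bershadsky and A.~Johansen. Large $N$ limit of orbifold field theories. \emph{Nucl. Phys. B} 536, 1998.

\bibitem[BK52]{BK52} T.~H. Berlin and M.~Kac. The spherical model of a ferromagnet. \emph{Phys. Rev.} 86, 1952.

\bibitem[Cha19]{Cha19} S.~Chatterjee. Rigorous solution of strongly coupled $SO(N)$ lattice gauge theory in the large $N$ limit. \emph{Comm. Math. Phys.} 366, 2019.

\bibitem[DM19]{DM19} A.~Durmus and \'E.~Moulines. High-dimensional Bayesian inference via the unadjusted Langevin algorithm. \emph{Bernoulli} 25, 2019.

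\bibitem[GS09]{GS09} A.~Guionnet and D.~Shlyakhtenko. Free diffusions and matrix models with strictly convex interaction. \emph{Geom. Funct. Anal.} 18, 2009. arXiv:math/0701787.

\bibitem[Har04]{Har04} G.~Harg\'e. A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. \emph{Probab. Theory Related Fields} 130, 2004.

\bibitem[Jek20]{Jek20} D.~Jekel. An elementary approach to free entropy theory for convex potentials. \emph{Anal. PDE} 13, 2020. arXiv:1805.08814.

\bibitem[KS98]{KS98} S.~Kachru and E.~Silverstein. 4D conformal theories and strings on orbifolds. \emph{Phys. Rev. Lett.} 80, 1998.

\bibitem[K\"UY03]{KUY03} P.~Kovtun, M.~\"Unsal, and L.~G. Yaffe. Non-perturbative equivalences among large $N_c$ gauge theories with adjoint and bifundamental matter fields. \emph{JHEP} 12:034, 2003. arXiv:hep-th/0311098.

\bibitem[K\"UY05]{KUY05} P.~Kovtun, M.~\"Unsal, and L.~G. Yaffe. Necessary and sufficient conditions for non-perturbative equivalences of large $N_c$ orbifold gauge theories. \emph{JHEP} 07:008, 2005. arXiv:hep-th/0411177.

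\bibitem[MP16]{MP16} J.~A. Mingo and M.~Popa. Freeness and the transposes of unitarily invariant random matrices. \emph{J. Funct. Anal.} 271, 2016.

\bibitem[NP25]{NP25} I.~Nechita and S.-J. Park. Tensor free probability theory: asymptotic tensor freeness and central limit theorem. arXiv:2504.01782, 2025.

\bibitem[OS78]{OS78} K.~Osterwalder and E.~Seiler. Gauge field theories on a lattice. \emph{Ann. Physics} 110, 1978.

\bibitem[Pat05]{Pat05} A.~Patella. An insight on the proof of orientifold planar equivalence on the lattice. arXiv:hep-lat/0511037, 2005.

\bibitem[Str01]{Str01} M.~J. Strassler. On methods for extracting exact non-perturbative results in non-supersymmetric gauge theories. arXiv:hep-th/0104032, 2001.

\bibitem[SZZ23]{SZZ23} H.~Shen, R.~Zhu, and X.~Zhu. A stochastic analysis approach to lattice Yang--Mills at strong coupling. \emph{Comm. Math. Phys.} 400, 2023.

\bibitem[tH74]{tH74} G.~'t~Hooft. A planar diagram theory for strong interactions. \emph{Nucl. Phys. B} 72, 1974.

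\bibitem[Ton03]{Ton03} D.~Tong. Comments on condensates in non-supersymmetric orbifold field theories. \emph{JHEP} 03:022, 2003.

\bibitem[\"Uns07]{Uns07} M.~\"Unsal. Phases of $N_c=\infty$ QCD-like gauge theories on $S^3\times S^1$ and nonperturbative orbifold-orientifold equivalences. arXiv:hep-th/0703025, 2007.

\bibitem[\"UY06]{UY06} M.~\"Unsal and L.~G. Yaffe. (In)validity of large $N$ orientifold equivalence. \emph{Phys. Rev. D} 74:105019, 2006. arXiv:hep-th/0608180.

\end{thebibliography}

\end{document}
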